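# Error bounds for the Markovian approximation to the largest eigenvalue of directed networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Markovian approximation of Restrepo, Ott and Hunt estimates the largest eigenvalue of a network from the numbers of links between types of nodes. We prove an explicit finite-size error bound for a directed network drawn uniformly from those with prescribed degrees and link counts. The bound makes no assumption on the degrees, the number of types or the strength of the correlations. When the correlations are bounded and the eigenvalue diverges, it shows that the absolute error tends to zero. We also prove that the approximation is asymptotically exact for sparse networks with infinitely many types. A solvable network is used to test the bound.

## I. Introduction

Thresholds for synchronization, percolation and linear stability on a network are often set by the largest eigenvalue of its adjacency matrix. One would therefore like to infer this eigenvalue from degree statistics, and to know how far the inference can be trusted.

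Consider a directed network with $N$ nodes and $m$ links. Let $A_{ij}=1$ if $i$ links to $j$, and $A_{ij}=0$ otherwise. For a nonnegative matrix $B$ we write $\lambda(B)$ for its spectral radius, which is an eigenvalue, and we put $\lambda=\lambda(A)$. The *type* $z$ of a node consists of its in-degree, its out-degree and an optional label. Restrepo, Ott and Hunt [1] proposed the *Markovian approximation*
$$\lambda\approx\lambda_C=\lambda(M),\qquad M_{zw}=d_z^{out}\,p(w|z),\tag{1}$$
where $p(w|z)$ is the fraction of the links leaving type $z$ that end at type $w$. Without neighbor correlations, $\lambda_C$ reduces to the mean field value $\hat\lambda=\langle d^{in}d^{out}\rangle/\langle d\rangle$.

Equation (1) was supported by a path counting heuristic and by simulations, and its range of validity was left open. For undirected networks $\lambda\ge\sqrt{d_{max}}$, and the theorem of Chung, Lu and Vu [2] gives $\lambda\approx\hat\lambda$ when $\hat\lambda>\sqrt{d_{max}}\log N$. It was suggested in [1] that directed networks need a weaker restriction on their hubs.

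Later rigorous work has concentrated on independent links. Burstein [3] proved concentration of $\lambda/\hat\lambda$ in the directed Chung–Lu model, with an extension to communities. Coste and Stephan [4] located the outlying eigenvalues when the link probabilities are $O(1/N)$ and the mean matrix has bounded rank. Hazra and Passuello [5] found Gaussian fluctuations for bounded rank, comparable expected degrees, and mean degree above $\log^8N$. Prescribed degree distributions have been studied by the cavity method [6]. We know of no error bound for the networks specified by the data entering (1), namely prescribed degrees and prescribed link counts.

Here we treat that ensemble and obtain three results.

- Theorem 1 bounds the distribution of $\lambda$ in terms of $M$ and the type sizes alone. It holds at every $N$ and has explicit constants.
- Theorem 2 turns this into an error bar. For bounded correlations, $\lambda-\lambda_C\to0$ whenever $\lambda_C\to\infty$, however slowly, and even if $\lambda_C\ll\sqrt{d_{max}}$.
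- Theorem 3 proves (1) for sparse networks with unboundedly many types, down to the threshold $\lambda_C=1$.

We use several existing ideas. Locating eigenvalues through the second moment of the characteristic polynomial goes back to [7], and was applied to digraphs in [8]. Matrices with shuffled rows were studied in [9]. Averages of determinants over permutations, and the role of exterior powers in them, appear in [10, 11]. Resampling two rows of a random digraph is used in [12]. We add a positivity argument, which reduces each tail bound on $\lambda$ to a second moment at one real point and lets us average the result over the ensemble.

Section II defines the ensemble. Section III proves the general bound, and Sec. IV derives the range of validity of (1). Section V tests the results on solvable networks.

## II. Networks with prescribed degree correlations

### A. The ensemble

There are $T$ types, with $N_z$ nodes of type $z$ and $L_{zw}$ links from type $z$ to type $w$. The *Markovian ensemble* is the uniform distribution on the $0/1$ matrices with these degrees and link counts, a set which we assume is nonempty. This is a directed joint degree matrix model [13].

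Self-links are allowed. Deleting them lowers $\lambda$ by at most one, and Theorem 3 also covers the ensemble in which they are forbidden.

Let $P$ be the orthogonal projection that averages a vector over each type, and let $Q=I-P$. For $i$ of type $z$ and $j$ of type $w$,
$$M_{zw}=\frac{L_{zw}}{N_z},\qquad \bar A_{ij}\equiv(PAP)_{ij}=\frac{L_{zw}}{N_zN_w}.\tag{2}$$
Thus $\bar A$ acts as $M$ on vectors that are constant on types. Inequalities between matrices or vectors are entrywise.

### B. Shuffles and trades

A *shuffle* is a uniformly random permutation $\pi$ of the nodes that preserves types. We write $\Pi A$ for the matrix whose row $i$ is row $\pi(i)$ of $A$. The ensemble has two symmetries.

First, $\Pi A$ has the same law as $A$. This expresses the Markov property: given its type, the outputs of a node are unrelated to its inputs.

Second, conditioning on $PA$ fixes the column sums within each block of rows of one type, and these sums determine all in-degrees and link counts. Given $PA$, the row blocks are therefore independent, and each is uniform among the $0/1$ matrices with its margins. The same holds for the column blocks given $AP$.

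**Lemma 1.** Let $Y$ be uniform among the $0/1$ matrices with $n\ge2$ rows, a given common row sum, and given column sums $c_l$. For a real vector $\xi$, let $\eta=Y\xi$, and let $\bar\eta$ be the mean of its entries. Then
$$\frac1{n-1}\,\mathbb E\sum_i(\eta_i-\bar\eta)^2\le 2\sum_l\frac{c_l}{n}\,\xi_l^2.\tag{3}$$

*Proof.* The rows are exchangeable, so the left side equals $\frac12\mathbb E(\eta_1-\eta_2)^2$. Condition on the other rows. This fixes the set $D$ of columns in which rows 1 and 2 differ, and row 1 has its ones on a uniformly random half of $D$. Hence $\eta_1-\eta_2=\sum_{l\in D}\epsilon_l\xi_l$, with signs satisfying $\mathbb E\epsilon_l\epsilon_{l'}=-1/(|D|-1)$ for $l\ne l'$. The conditional second moment is at most $2\sum_{l\in D}\xi_l^2$. Finally, $\Pr(l\in D)\le2c_l/n$. ∎

## III. Largest eigenvalue of Markovian networks

### A. Formulation

For a square matrix $B\ge0$ define
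$$\phi(B)=\begin{cases}\det(I-B),&\lambda(B)<1,\\0,&\lambda(B)\ge1.\end{cases}\tag{4}$$
For $x>0$ not an eigenvalue of $M$, let $G=(x-M)^{-1}$ and $\hat G_{zw}=G_{zw}^2/N_w$. Define
$$V(x)=\frac{6}{x^2}\left(M+4M\hat GM\right).\tag{5}$$
After forming this matrix, delete the rows and columns of the types that contain only one node.

**Theorem 1.** In every Markovian ensemble:

(a) If $x>\lambda_C$, then $\Pr(\lambda<x)\ge\phi(V(x))$.

(b) If $x>0$ and $\det(x-M)<0$, then $\Pr(\lambda>x)\ge\phi(V(x))$.

When $\lambda_C$ is a simple eigenvalue of $M$, part (b) applies to all positive $x$ between $\lambda_C$ and the next real eigenvalue. The two parts then give a confidence interval for $\lambda$, computed from $T\times T$ matrices. The rest of this section proves the theorem.

### B. Positivity of determinants

**Lemma 2.** For nonnegative matrices:

(i) $\phi(B)=\exp(-\sum_{k\ge1}\operatorname{tr}B^k/k)$. In particular, $\phi$ is nonincreasing in each entry.

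(ii) If $B'-B$ has rank at most one, $\lambda(B)<1$ and $\det(I-B')>0$, then $\lambda(B')<1$.

(iii) If a random $B$ has independent rows, or independent columns, then $\mathbb E\phi(B)\ge\phi(\mathbb EB)$.

*Proof.* (i) For $0\le t<1/\lambda(B)$ we have $\sum_kt^k\operatorname{tr}B^k/k=-\log\det(I-tB)$. This diverges as $t\uparrow1/\lambda(B)$, which covers both cases of (4).

(ii) Along the segment from $B$ to $B'$, the function $\det(I-\cdot)$ is affine and is positive at both ends. So 1 is never an eigenvalue on the segment. The spectral radius is a continuously varying eigenvalue, and hence stays below 1.

(iii) Fix all rows but one, and let $B_0$ be the matrix with that row set to zero. If $\lambda(B_0)\ge1$, then $\phi(B)=0$ for every choice of the row. Otherwise (ii) gives $\phi(B)=\max\{\det(I-B),0\}$. In both cases $\phi$ is convex in the row. Apply Jensen's inequality to one row at a time. Columns follow by transposition. ∎

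### C. Second moment under a shuffle

Let $X=QXQ$ be a fixed complex matrix with blocks $X_{zw}$. Put $n_z=N_z-1$. On the types with $n_z\ge1$, define
$$S_{zw}=\|X_{zw}\|_F^2/n_z,$$
where $\|\cdot\|_F$ is the Frobenius norm.

**Lemma 3.** We have $\mathbb E\det(I-\Pi X)=1$ and
$$\mathbb E|\det(I-\Pi X)|^2\le1/\phi(eS).\tag{6}$$
If $S\omega\le s\omega$ for a positive vector $\omega$ and some $s<1$, the left side of (6) is also at most $(1-s)^{-T}$.

*Proof.* Let $\mathcal V_z$ be the space of zero-sum vectors supported on type $z$, and choose an orthonormal basis of each $\mathcal V_z$. The determinant is the alternating sum of the traces of $\Pi X$ on the exterior powers of $\bigoplus_z\mathcal V_z$. The exterior algebra splits into the spaces $\bigotimes_z\bigwedge^{k_z}\mathcal V_z$, where $0\le k_z\le n_z$.

The exterior powers of the standard representation of a symmetric group are irreducible and pairwise nonisomorphic (see [11]). So these spaces are pairwise nonisomorphic irreducible representations of the group of shuffles, and only $k=0$ is trivial. Schur orthogonality gives mean 1 and second moment $\sum_ka_k$, where
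$$a_k=\prod_z\binom{n_z}{k_z}^{-1}\sum_{\mathcal I,\mathcal J}|\det X_{\mathcal I\mathcal J}|^2.$$
Here $\mathcal I$ and $\mathcal J$ each contain $k_z$ basis vectors of $\mathcal V_z$ for every $z$.

Take weights $\omega_z\ge0$ that are positive whenever $k_z>0$. Give each basis vector the weight of its type, and put $r_i=\sum_j|X_{ij}|^2\omega_j$. The Cauchy–Binet formula and Hadamard's inequality give
$$\prod_z\omega_z^{k_z}\sum_{\mathcal J}|\det X_{\mathcal I\mathcal J}|^2\le\det\!\big(X_{\mathcal I\cdot}\operatorname{diag}(\omega)X_{\mathcal I\cdot}^*\big)\le\prod_{i\in\mathcal I}r_i.$$
The mean of $r_i$ over the basis of $\mathcal V_z$ is $(S\omega)_z$. Averaging over $\mathcal I$ and using Maclaurin's inequality,
$$a_k\le\prod_{z:\,k_z>0}\big((S\omega)_z/\omega_z\big)^{k_z}.\tag{7}$$
Summing (7) over $k$ proves the last assertion.

For (6), let $q=\sum_zk_z$, and let $S[k]$ be the $q\times q$ matrix obtained by repeating row and column $z$ of $S$ exactly $k_z$ times. The van der Waerden inequality, in the form given by Gurvits [14], states that every $q\times q$ matrix $B\ge0$ satisfies
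$$\operatorname{per}B\ge\frac{q!}{q^q}\inf_{\xi>0}\prod_{a=1}^q\frac{(B\xi)_a}{\xi_a}.$$
Apply this to $B=S[k]$. Given $\xi$, let $\omega_z$ be the sum of the $\xi_a$ of type $z$. Then $(B\xi)_a=(S\omega)_z$ for $a$ of type $z$, and $\prod_a\xi_a\le\prod_z(\omega_z/k_z)^{k_z}$. By (7), the infimum is at least $a_k\prod_zk_z^{k_z}$. Since $q!/q^q\ge e^{-q}$,
$$a_k\le e^q\operatorname{per}S[k]\Big/\prod_zk_z!\,.$$
MacMahon's master theorem [15] states that $\sum_k\operatorname{per}B[k]/\prod_zk_z!=1/\det(I-B)$ for $B\ge0$ with $\lambda(B)<1$. Taking $B=eS$ proves (6) when $\lambda(eS)<1$. Otherwise (6) is vacuous. ∎

### D. Shuffling a fixed network

In this subsection $A$ is any fixed nonnegative matrix, the types form any partition of the nodes, and $L_{zw}$ are the block sums of $A$.

Let $x\ne0$ be a complex number that is not an eigenvalue of $M$. We have $\det(x-PA)=x^{N-T}\det(x-M)$ and $x-\Pi A=(x-PA)-\Pi QA$. Since $\Pi$ commutes with $Q$,
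$$f\equiv\frac{\det(x-\Pi A)}{x^{N-T}\det(x-M)}=\det(I-\Pi X),\tag{8}$$
where
$$X=QA(x-PA)^{-1}Q=x^{-1}\left(QAQ+QA\mathcal GAQ\right).\tag{9}$$
Here $\mathcal G=(x-\bar A)^{-1}P$ has entries $G_{zw}/N_w$. Let $S$ be the matrix that Sec. III C associates with this $X$. Lemma 3 gives $\mathbb Ef=1$, so $\lambda_C$ is exactly the largest real root of the mean characteristic polynomial.

**Proposition.** If $x>\lambda_C$, then $\Pr(\lambda(\Pi A)<x)\ge\phi(eS)$. If $x>0$ and $\det(x-M)<0$, then $\Pr(\lambda(\Pi A)>x)\ge\phi(eS)$.

*Proof.* Suppose first that $\det(x-M)<0$. By Cauchy–Schwarz,
$$1=\mathbb Ef\le\mathbb E[f;f>0]\le\big(\mathbb Ef^2\,\Pr(f>0)\big)^{1/2}.$$
Thus $\Pr(f>0)\ge\phi(eS)$ by (6). When $f>0$ we have $\det(x-\Pi A)<0$, so $\Pi A$ has a real eigenvalue above $x$.

Now let $x>\lambda_C$. Reveal $\pi(1),\dots,\pi(N)$ in order, and let $A_j$ be the conditional mean of $\Pi A$ after $j$ steps. These matrices are nonnegative, with $A_0=PA$ and $A_N=\Pi A$.

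Before step $j$, suppose that $n$ rows of the type of $j$ are unused, and let $\bar a$ be their mean. Nothing changes if $n=1$. Otherwise, choosing the row $a$ gives
$$A_j-A_{j-1}=b\,(a-\bar a)^T.$$
The vector $b$ equals $1$ at $j$, equals $-1/(n-1)$ at the other unassigned nodes of that type, and vanishes elsewhere. It does not depend on $a$. Every principal minor of $I-A_j/x$ is therefore affine in $a$, and so is a martingale in $j$.

Let $f_j=\det(I-A_j/x)/\det(I-M/x)$, so that $f_0=1$ and $f_N=f$. Let $F$ be the event that some $f_j\le0$. Let $\tau$ be the first such $j$, with $\tau=N$ outside $F$. On the complement $F^c$, Lemma 2(ii) shows inductively that $\lambda(A_j)<x$ for all $j$.

Optional stopping gives $\mathbb E[f;F]=\mathbb E[f_\tau;F]\le0$. Hence $1\le\mathbb E[f;F^c]$, and Cauchy–Schwarz gives $\Pr(F^c)\ge1/\mathbb Ef^2\ge\phi(eS)$. ∎

### E. Averaging over the ensemble

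Now draw $A$ from the Markovian ensemble. Since $\Pi A$ has the law of $A$, Theorem 1 follows from the Proposition once we show that $\mathbb E\phi(eS)\ge\phi(V)$. Below, the arguments of $\phi$ are restricted to the types with $N_z\ge2$.

Let $c_j$ be the number of links from type $z$ to node $j$. Since $c_j^2\ge c_j$,
$$\frac{\|(QAQ)_{zw}\|_F^2}{n_z}\le\frac1{n_z}\sum_{j\in w}c_j\Big(1-\frac{c_j}{N_z}\Big)\le M_{zw}.\tag{10}$$
By (9), it follows that $S\le2x^{-2}(M+S')$, where
$$S'_{zw}=\|(QAW)_{zw}\|_F^2/n_z,\qquad W=\mathcal GAQ.$$

Condition on $PA$. This fixes $W$, whose entries $W_{yj}$ depend on the row only through its type $y$. Row $z$ of $S'$ then depends only on row block $z$ of $A$, so the rows of $S'$ are independent. Applying Lemma 1 to each column of $W$ gives
$$\mathbb E[S'_{zw}\mid PA]\le S''_{zw}\equiv2\sum_yM_{zy}\sum_{j\in w}W_{yj}^2.$$

Column $w$ of $S''$ depends only on column block $w$ of $A$. The columns of $S''$ are therefore independent given $AP$. Apply Lemma 1 to the transpose of that block, with $\xi_l=G_{yy'}/N_{y'}$ for $l$ of type $y'$. This gives
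$$\mathbb E\Big[\sum_{j\in w}W_{yj}^2\,\Big|\,AP\Big]\le2\sum_{y'}L_{y'w}\frac{G_{yy'}^2}{N_{y'}^2}=2(\hat GM)_{yw}.$$
Thus $\mathbb E[S''\mid AP]\le4M\hat GM$.

Use Lemma 2(iii) first on rows and then on columns, together with the monotonicity of $\phi$:
$$\mathbb E\phi(eS)\ge\mathbb E\phi\Big(\frac{2e}{x^2}(M+S')\Big)\ge\mathbb E\phi\Big(\frac{2e}{x^2}(M+S'')\Big)\ge\phi\Big(\frac{2e}{x^2}(M+4M\hat GM)\Big).$$
Since $2e<6$, this proves Theorem 1. ∎

## IV. Range of validity

### A. Networks with a large eigenvalue

Let $\lambda_C>0$ and $H=\bar A/\lambda_C$. Suppose that $u,v\ge0$ satisfy $Hu=u$, $v^TH=v^T$ and $v^Tu=1$. We assume that paths forget their starting point after $r$ steps, in the sense that
$$K^{-1}uv^T\le H^r\le Kuv^T\tag{11}$$
for some $K\ge2$. Define
$$R=\sup_{n\ge1}\operatorname{tr}H^n,\qquad h=\max_{0\le n<r}\max_{i,j}(H^nP)_{ij},\qquad\sigma^2=\sup_{n\ge2}\sum_{i,j}v_i^2(H^n)_{ij}u_j^2.$$
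Since $v^TH^nu=1$, we have $\sigma^2\le\max_iu_i\,\max_jv_j$.

**Theorem 2.** Under (11) there are $C,\delta_0>0$, depending only on $K$ and $r$, such that for $0<\delta\le\delta_0\lambda_C$,
$$\Pr(|\lambda-\lambda_C|\ge\delta)\le C\left(\frac R{\lambda_C}+\frac{Rh}{\lambda_C^2}+\frac{\sigma^2}{\delta^2}\right).\tag{12}$$

Thus $\sigma$ is an error bar for (1) whenever the first two terms are small. Neither $\log N$ nor the number of types appears.

*Proof.* The constant $C$ may change from line to line. Put $U=uv^T$, $c=1/K$ and $J=H^r-cU\ge0$. Since $JU=UJ=(1-c)U$ and $J\le KU$,
$$H^{rk}-U=J^k-(1-c)^kU,\qquad0\le J^k\le K(1-c)^{k-1}U.$$
Multiplying by powers of $H$ gives $|H^n-U|\le C\theta^nU$ for $n\ge r$, where $\theta=(1-c)^{1/r}$. So $\lambda_C$ is simple, and the other eigenvalues of $M$ have modulus at most $\theta\lambda_C$. It also follows that $R\ge1$.

Take $\delta_0=(1-\theta)/2$. Theorem 1 then applies at both points $x=\lambda_C\pm\delta$. At these points
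$$\mathcal G=\frac U{x-\lambda_C}+\sum_{n\ge0}\frac{\lambda_C^n}{x^{n+1}}(H^nP-U),$$
and consequently
$$|\mathcal G|\le C\Big(\frac U\delta+\frac1{\lambda_C}\sum_{n<r}H^nP\Big).$$

Associate with a $T\times T$ matrix $B$ the $N\times N$ matrix with entries $B_{zw}/N_w$. This preserves products, traces and $\phi$. It sends $M$ to $\bar A$, and $\hat G$ to the entrywise square of $\mathcal G$. Restoring the deleted types can only decrease $\phi$. Therefore $\phi(V)\ge\phi(V_1+ab^T)$, where
$$V_1=\frac C{\lambda_C}H+\frac{Ch}{\lambda_C^2}\sum_{n=2}^{r+1}H^n,\qquad a=\frac C{\delta^2}Hu^2,\qquad b=H^Tv^2,$$
and the squares of vectors are entrywise.

Let $\beta$ be the sum of the coefficients of the powers of $H$ in $V_1$. If $\beta>1/2$, then (12) is trivial for large $C$. Otherwise $\operatorname{tr}V_1^k\le R\beta^k$, so $\phi(V_1)\ge1-2R\beta$. The Neumann series gives $b^T(I-V_1)^{-1}a\le2C\sigma^2/\delta^2$. By the matrix determinant lemma and Lemma 2(ii),
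$$\phi(V_1+ab^T)\ge\phi(V_1)\big(1-b^T(I-V_1)^{-1}a\big)\ge1-2R\beta-2C\sigma^2/\delta^2.$$
Adding the two tail bounds gives (12). ∎

Without neighbor correlations, $p(w|z)$ equals $\hat p(w)=N_wd_w^{in}/m$. The next result allows any bounded departure from this value. Let $p_{max}=\max_{i,j}\bar A_{ij}\le1$ be the largest link probability.

**Corollary.** Suppose that $\lambda_C>0$ and that $\kappa^{-1}\le p(w|z)/\hat p(w)\le\kappa$ whenever $d_z^{out}d_w^{in}>0$. Then for all $\delta>0$,
$$\Pr(|\lambda-\lambda_C|\ge\delta)\le\frac{C_\kappa}{\lambda_C}\Big(1+\frac{p_{max}}{\delta^2}\Big),\tag{13}$$
where $C_\kappa$ depends only on $\kappa$. In particular, $\lambda-\lambda_C\to0$ in probability whenever $\lambda_C\to\infty$ with $\kappa$ fixed.

*Proof.* We may assume $\lambda_C\ge1$. The entry $\bar A_{ij}$ is within a factor $\kappa$ of $d_i^{out}d_j^{in}/m$. Hence the nonnegative Perron vectors $u$ and $v$ have the supports of $d^{out}$ and $d^{in}$, and can be normalized by $v^Tu=1$.

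The products $\bar A_{ij}\bar A_{kl}$ and $\bar A_{il}\bar A_{kj}$ agree within a factor $\kappa^4$. Multiplying by $v_ku_l$ and summing over $k,l$ gives (11) with $r=1$ and $K=\max\{2,\kappa^4\}$. Then $R\le K$, $h\le1$ and $\sigma^2\le Kp_{max}/\lambda_C$, so (12) gives (13). For $\delta>\delta_0\lambda_C$, use the bound at $\delta_0\lambda_C$. ∎

If all degrees are comparable and diverge, (13) gives an error of order at most $N^{-1/2}$.

For heterogeneous degrees, consider a network satisfying the hypothesis with $d^{in}=d^{out}$ at each node, a power law tail of exponent $5/2<\gamma<3$, and $d_{max}$ of order $\sqrt N$. Then $\lambda_C$ is of order $d_{max}^{3-\gamma}\ll\sqrt{d_{max}}$. In an undirected network with these degrees, an estimate of that size would be wrong by a diverging factor. In the directed network its absolute error vanishes, as the suggestion in [1] anticipates.

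The hypothesis of the Corollary does force $d^{out}_{max}d^{in}_{max}\le\kappa m$, and it requires links between all eligible pairs of types. Theorem 1 requires neither.

### B. Sparse networks

When $\lambda_C$ stays bounded, the right side of (13) does not vanish. We now treat this case separately.

Let $N\to\infty$. Suppose that $N_z/N\to p_z>0$ and $L_{zw}/N\to\ell_{zw}$ for all $z,w$ in a countable set $\mathcal Z$ of types. Other types may be present, with arbitrary degrees depending on $N$. Put $M^\infty_{zw}=\ell_{zw}/p_z$. Let $\lambda_\infty$ be the supremum of $\lambda(M^\infty_{\mathcal B})$ over finite sets $\mathcal B\subset\mathcal Z$, where the subscript denotes restriction to those types.

**Theorem 3.** Suppose that $1<\lambda_\infty<\infty$ and that, for every $x>\lambda_\infty$,
$$\sum_{k\ge1}\frac{\operatorname{tr}M^k}{kx^k}\longrightarrow\Lambda(x)\equiv\sum_{k\ge1}\frac{\operatorname{tr}(M^\infty)^k}{kx^k}<\infty.\tag{14}$$
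Then $\lambda_C\to\lambda_\infty$, and $\lambda\to\lambda_\infty$ in probability. The same holds in the uniform ensemble without self-links.

Condition (14) says that closed walks through rare types carry no weight in the limit. It is automatic when $\mathcal Z$ is finite and contains all the types. A threshold at one is unavoidable, since a $0/1$ matrix has either $\lambda=0$ or $\lambda\ge1$.

*Proof.* By (14) and Lemma 2(i), eventually $\lambda_C<x$ for each $x>\lambda_\infty$. Also $\lambda_C\ge\lambda(M_{\mathcal B})\to\lambda(M^\infty_{\mathcal B})$. Hence $\lambda_C\to\lambda_\infty$.

It suffices to treat $\Pi A$ for an arbitrary deterministic sequence of networks $A$ from the ensembles. Fix a finite $\mathcal B$ with $\mu=\lambda(M^\infty_{\mathcal B})>1$, and put
$$g_N(t)=\det\big(I-t(\Pi A)_{\mathcal B}\big).$$
The matrix $A_{\mathcal B}$ has bounded row and column sums.

*Step 1: the lower bound.* Choose $t_1\in(\mu^{-1},\mu^{-1/2})$ so that $\det(I-tM^\infty_{\mathcal B})$ has no zero on $|t|=t_1$. Choose $s<1$ and a positive vector $\omega$ with $t_1^2M_{\mathcal B}^\infty\omega<s\omega$.

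Apply (8) and (9) to $A_{\mathcal B}$ with $x=1/t$. Here $t$ lies on any fixed circle in $0<|t|\le t_1$ that avoids the zeros of $\det(I-tM^\infty_{\mathcal B})$. The entries of $\mathcal G$ are $O(1/N)$, and hence so are those of $QA\mathcal GAQ$. The latter matrix therefore has bounded Frobenius norm. By (10), $S\le|t|^2M^\infty_{\mathcal B}+o(1)$. For large $N$, the last part of Lemma 3 gives
$$\mathbb E|g_N(t)|^2\le(1-s)^{-|\mathcal B|}\,|\det(I-tM_{\mathcal B})|^2\tag{15}$$
uniformly on the circle.

Use (15) first on $|t|=t_1$. By Cauchy's formula, the supremum of $|g_N|$ on each smaller disk is bounded in $L^2$. So the $g_N$ are tight as holomorphic functions on $|t|<t_1$.

Next use (15) on a circle of small radius $\epsilon$ about $1/\mu$. The mean value property gives $\limsup_N\mathbb E|g_N(1/\mu)|^2=O(\epsilon^2)$. Thus every subsequential limit $g$ in law satisfies $g(1/\mu)=0$, while $g(0)=1$.

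By Hurwitz's theorem, $g_N$ has a zero tending to $1/\mu$ in probability. Hence $\lambda(\Pi A)\ge\mu-o(1)$ in probability, and $\mu$ can be taken arbitrarily close to $\lambda_\infty$.

*Step 2: positivity of the limit.* We claim that for fixed $k$,
$$\mathbb E\operatorname{tr}\big((\Pi A)_{\mathcal B}\big)^k\le\sum_{n\mid k}\operatorname{tr}M_{\mathcal B}^n+o(1).\tag{16}$$
Consider a pattern of closed walk with $n$ distinct nodes. Sum over the nodes $j_1,\dots,j_n$ and their images $i_a=\pi(j_a)$. Each admissible choice of images has probability $(1+o(1))\prod_aN_{z_a}^{-1}$, where $z_a$ is the type of $j_a$.

A link $a\to b$ of the pattern requires $A_{i_aj_b}=1$. These requirements form a bipartite graph on the $2n$ variables, with no isolated vertex. Since the degrees are bounded, there are $O(N^c)$ solutions, where $c\le n$ is the number of components of this graph. The pattern therefore contributes $O(1/N)$ unless $c=n$.

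If $c=n$, the pattern has exactly $n$ distinct links, so it winds around a simple cycle and $n\mid k$. For given types it has at most $\prod_aL_{z_az_{a+1}}$ solutions, and it contributes at most $\operatorname{tr}M_{\mathcal B}^n+o(1)$. This proves (16).

The traces in (16) are polynomials in the coefficients of $g_N$. Along a convergent subsequence they converge jointly to variables $Y_k\ge0$, and $g(t)=\exp(-\sum_kY_kt^k/k)$ as power series. Fix $x>\lambda_\infty$ and put $t=1/x<1$. Fatou's lemma and (16) give
$$\mathbb E\sum_k\frac{Y_kt^k}k\le\frac{\Lambda(x)}{1-t}.$$
Hence $g(t)>0$ almost surely, and for $0<\epsilon<1$,
$$\Pr(g(t)\le\epsilon)\le\frac{\Lambda(x)}{(1-t)\log(1/\epsilon)}.\tag{17}$$
This bound does not depend on $\mathcal B$.

*Step 3: the upper bound.* Take $A_j$, $F$ and $\tau$ from the proof of the Proposition, applied to the whole network. Recall that $\lambda(\Pi A)<x$ outside $F$. Both
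$$\alpha_j=\det\big(I-t(A_j)_{\mathcal B}\big)\qquad\text{and}\qquad\alpha_j'=\det(I-tA_j)$$
are martingales. Outside $F$ we have $\alpha_\tau\ge\alpha'_\tau$, by Lemma 2(i). On $F$ we have $\alpha'_\tau\le0$. Optional stopping gives
$$\mathbb E[g_N(t);F]=\mathbb E[\alpha_\tau;F]\le\mathbb E(\alpha_\tau-\alpha'_\tau)=\det(I-tM_{\mathcal B})-\det(I-tM).$$
By (14), the right side converges to a number $\Delta_{\mathcal B}$, which tends to zero as $\mathcal B\uparrow\mathcal Z$.

The left side is at least
$$\epsilon\Pr(F)-\epsilon\Pr(g_N(t)\le\epsilon)-\mathbb E\max\{-g_N(t),0\}.$$
The last expectation tends to zero, because $g_N(t)$ is bounded in $L^2$ and all its limits are positive. With (17) we obtain
$$\limsup_N\Pr(F)\le\frac{\Delta_{\mathcal B}}\epsilon+\frac{\Lambda(x)}{(1-t)\log(1/\epsilon)}.$$
Let $\mathcal B\uparrow\mathcal Z$ and then $\epsilon\to0$. This proves that $\Pr(\lambda(\Pi A)\ge x)\to0$.

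*Step 4: self-links.* Consider the number of self-links of $(\Pi A)_{\mathcal B}$. Its $k$th factorial moment is a sum over $k$-tuples of links of $A_{\mathcal B}$ with distinct heads and distinct tails, each link joining two nodes of one type $z$. Each tuple has weight $(1+o(1))\prod N_z^{-1}$. Since the degrees are bounded, dropping the distinctness changes the sum by $O(1/N)$. The moment thus tends to $(\operatorname{tr}M^\infty_{\mathcal B})^k$, and the count is asymptotically Poisson.

The expected number of other self-links is $\operatorname{tr}M-\operatorname{tr}M_{\mathcal B}$. By (14), its upper limit tends to zero as $\mathcal B\uparrow\mathcal Z$. So the probability of having no self-link has lower limit at least $\exp(-\operatorname{tr}M^\infty)>0$. Conditioning on this event preserves convergence in probability. ∎

## V. Tests on solvable networks

We first consider a random version of the directed star discussed in [1]. There are $n$ peripheral nodes of one type $w$, with in- and out-degree one. A hub sends $D<n$ links to them and receives $D$ links from them. Their remaining link ends are attached to sources and sinks of degree one.

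The in- and out-neighbors of the hub are independent uniform subsets of size $D$. If $Y$ is the size of their intersection, then $\lambda=\sqrt Y$. The variable $Y$ is hypergeometric, with mean $\lambda_C^2=D^2/n$ and variance $\lambda_C^2(n-D)^2/[n(n-1)]$.

The hub is deleted from $V$, the row of the sinks vanishes, and the column of the sources vanishes. Only $V_{ww}$ contributes, and (5) gives
$$1-\phi(V(x))=\min\Big\{1,\frac{24\lambda_C^2}{(x^2-\lambda_C^2)^2}\Big\}.$$
At $x=\lambda_C\pm\delta$ this tends to $\min\{1,6/\delta^2\}$ as $\lambda_C\to\infty$. So Theorem 1 predicts an error of order at most one, for any hub degree.

Suppose also that $D/n\to\alpha<1$. The hypergeometric central limit theorem then shows that $\lambda-\lambda_C$ is asymptotically normal, with standard deviation $(1-\alpha)/2$. The error scale given by Theorem 1 is therefore sharp here up to a constant.

If instead $D\sim c\sqrt n$, then $Y$ is asymptotically Poisson with mean $c^2$. Take $0<c<2$ and add a disjoint component of $n$ nodes, all with in- and out-degree two. Then $\lambda_C=\lambda_\infty=2$, but $\lambda=\max\{2,\sqrt Y\}$ does not converge to 2. Thus (14) cannot be replaced by the assumption $\lambda_C\to\lambda_\infty$.

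Finally, a large $\lambda_C$ does not suffice by itself. Let one node feed $D$ relay nodes, all of which feed a second node. The second node links to one of two gate nodes, and one of the two gates links back to the first node. Relays and gates carry different labels, and the spare ends of the gates are attached to a source and a sink. Then $\lambda_C=(D/2)^{1/4}$, while $\lambda$ equals $0$ or $D^{1/4}$ with probability $1/2$ each. Some hypothesis such as (11) is therefore needed in Sec. IV A.

## VI. Conclusion

We have proved an error bound for the Markovian approximation in every directed ensemble with prescribed degrees and link counts. It requires no information beyond that used to compute $\lambda_C$ and the sizes of the types. The approximation has vanishing absolute error for bounded correlations when $\lambda_C\to\infty$. It is also asymptotically exact for sparse networks under condition (14).

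We have not proved a matching lower bound on the error, or a limit law, for general ensembles. Undirected networks are not covered, because a shuffle destroys symmetry. For diverging $\lambda_C$ we can delete self-links at a cost of at most one, but we have not treated the uniform ensemble that forbids them.

A measured network need not be Markovian. The Proposition of Sec. III D nevertheless applies to its shuffles, so an eigenvalue outside the resulting interval is evidence of structure beyond neighbor correlations.
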